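\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

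\title[Poincar\'e series and Fujita's conjecture]
{Poincar\'e series and Fujita's conjecture for automorphic line bundles on quotients of the Drinfeld symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a non-Archimedean local field of any characteristic, with residue field $\mathbb{F}_q$. The quotient $X$ of the $d$-dimensional Drinfeld symmetric space by a torsion-free cocompact lattice in $\SL_{d+1}(K)$ carries a tautological ample line bundle $\cL$, with $\cL^{d+1}\cong\omega_X$. We prove Fujita's freeness and very ampleness conjectures for $(X,\cL)$. More precisely, in every dimension $\omega_X\otimes\cL$ is already globally generated, and it is very ample if $q\geqslant 3$. For $q=2$ we obtain Fujita's exponent $d+2$, which cannot be lowered when $d=1$. In characteristic zero these varieties are compact ball quotients. For an arbitrary torsion-free cocompact lattice in $\PGL_{d+1}(K)$, we show that $\omega_X^{3}$ is globally generated and that $\omega_X^{6}$ is very ample. The embeddings are given by explicit Poincar\'e series attached to the chambers of the Bruhat--Tits building. Finally, we extend the first result to quotients of products of Drinfeld spaces.
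\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and background}

Let $X$ be a smooth projective variety of dimension $d$ with canonical bundle $\omega_X$, and let $\cL$ be an ample line bundle on $X$. Fujita \cite{Fujita} conjectured that
\begin{equation*}
\omega_X\otimes\cL^{m}\ \text{ is }\
\begin{cases}
\text{globally generated} & \text{for } m\geqslant d+1,\\
\text{very ample} & \text{for } m\geqslant d+2.
\end{cases}
\end{equation*}
Projective space shows that no smaller exponents can work in general. Over $\mathbb{C}$, both statements hold for surfaces \cite{Reider}, and the first one has a large literature in higher dimension; see for instance \cite{EinLazarsfeld,AngehrnSiu,Kawamata}. As far as we know, the second one is open in every dimension $d\geqslant 3$. In positive characteristic the vanishing theorems behind these results are not available. There the conjecture holds if $\cL$ is itself globally generated \cite{Keeler}, but it fails for certain surfaces \cite{GuZhangZhang}.

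\noindent When $X$ is given by a uniformization, one may hope for exponents that do not depend on $d$. The model is the theorem of Lefschetz, proved with theta functions: on an abelian variety $\cL^2$ is globally generated and $\cL^3$ is very ample. For compact quotients of the complex ball, theta functions are replaced by Poincar\'e series, whose zeros are much harder to control; see \cite{Kollar}. The embedding theorems of Hwang--To \cite{HwangTo} and Yeung \cite{Yeung} for such quotients require a large injectivity radius or the passage to a finite cover.

\noindent We study this problem for the varieties uniformized by the Drinfeld symmetric space $\Omega$ of a non-Archimedean local field $K$. They were constructed by Mustafin \cite{Mustafin} and Kurihara \cite{Kurihara1980}, who proved that their canonical bundle is ample, and they exist in every dimension \cite{BorelHarder}. If $K$ has characteristic $0$, they become compact ball quotients under any embedding of $K$ in $\mathbb{C}$, by the proportionality of their Chern numbers \cite{Kurihara1980} and Yau's theorem \cite{Yau}. Examples include Mumford's fake projective plane \cite{Mumford} and the $p$-adically uniformized unitary Shimura varieties of signature $(d,1)$ \cite{RapoportZink,Varshavsky}. In characteristic $p$, examples come from moduli of $\mathcal{D}$-elliptic sheaves \cite{BlumStuhler}. We know of no earlier very ampleness bound for these varieties that is independent of both the dimension and the group.

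\noindent The sections we use are Poincar\'e series. In dimension one, non-Archimedean Poincar\'e series formed from products of logarithmic differentials are due to Kurihara \cite{Kurihara1994}; Berger-Guesneau and Papikian \cite{BGP} developed them over function fields, and announced a convergence theorem in higher rank. We use two techniques from these papers: the valuation of each term is read off from the building, and a series is shown to be nonzero at a point because one term has smaller valuation than all the others \cite[\S\S2.2, 3.1, 3.3]{BGP}. What has to be added is a supply of rational functions of very small weight that are concentrated on a single chamber, together with an argument that the resulting series separate points.

\subsection*{Notation}

Let $\cO$ be the ring of integers of $K$, let $\pi$ be a uniformizer, and let $q$ be the cardinality of $\cO/\pi\cO$. Let $C$ be a complete algebraically closed valued extension of $K$, with valuation $\ord$ normalized by $\ord\pi=1$. All varieties and rigid spaces are taken over $C$.

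\noindent Let $d\geqslant 1$, put $n\coloneqq d+1$, and let $V$ be a $K$-vector space of dimension $n$. We denote by $\widetilde{\Omega}$ the set of injective $K$-linear maps $z\colon V\to C$, and we view each $\ell\in V$ as the function $\ell(z)\coloneqq z(\ell)$ on $\widetilde{\Omega}$. The \textit{Drinfeld symmetric space} $\Omega\coloneqq\widetilde{\Omega}/C^\times$ is the complement of the $K$-rational hyperplanes in $\mathbb{P}^d(C)$. An element $g\in\GL(V)$ acts by $g\cdot z\coloneqq z\circ g^{-1}$. A \textit{form of weight} $k\in\ZZ$ is a function $F\colon\widetilde{\Omega}\to C$ such that $\ell^kF$ comes from a holomorphic function on $\Omega$ for one, hence every, nonzero $\ell\in V$.

\noindent Let $\Gamma\subset\PGL(V)$ be a discrete, torsion-free and cocompact subgroup, and let $\widetilde{\Gamma}$ be its preimage in $\GL(V)$. By \cite{Mustafin,Kurihara1980}, the quotient $X\coloneqq\Gamma\backslash\Omega$ is a smooth projective variety of dimension $d$, and $\Omega\to X$ is a local isomorphism. We call $\Gamma$ \textit{type-preserving} if $n$ divides $\ord\det\gamma$ for all $\gamma\in\widetilde{\Gamma}$. Every $\Gamma$ has a type-preserving subgroup of index dividing $n$.

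\noindent A \textit{multiplier of weight} $k$ is a homomorphism $\chi\colon\widetilde{\Gamma}\to C^\times$ such that
\begin{equation}\label{eqMultiplier}
\chi(c)=c^k\quad(c\in K^\times),\qquad \ord\chi(\gamma)=\frac{k}{n}\ord\det\gamma\quad(\gamma\in\widetilde{\Gamma}).
\end{equation}
It defines an action of $\Gamma$ on the forms of weight $k$ by
\begin{equation*}
(\gamma F)(z)\coloneqq\chi(\gamma)\,F(\gamma^{-1}\cdot z),
\end{equation*}
and hence an \textit{automorphic line bundle} $\cL_\chi$ on $X$, whose global sections are the $\Gamma$-invariant forms. We have $\cL_\chi\otimes\cL_{\chi'}\cong\cL_{\chi\chi'}$. The determinant is a multiplier of weight $n$, and $\cL_{\det}\cong\omega_X$.

\noindent If $\Gamma$ is the image of a torsion-free cocompact lattice $\Gamma'\subset\SL(V)$, then $\Gamma$ is type-preserving, and $c\gamma\mapsto c$ (for $c\in K^\times$, $\gamma\in\Gamma'$) is a multiplier of weight $1$. The corresponding \textit{tautological bundle} $\cL$ satisfies $\cL^{d+1}\cong\omega_X$.

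\subsection*{Main results}

Our main theorem says that the first weight above the canonical one is enough.

\begin{theorem*}[Theorem \ref{thmMain}]
Assume that $\Gamma$ is type-preserving, and let $\chi$ be a multiplier of weight $k$.
\begin{enumerate}
\item[\textnormal{(i)}] If $k\geqslant n+1$, then $\cL_\chi$ is globally generated.
\item[\textnormal{(ii)}] If $q\geqslant 3$ and $k\geqslant n+1$, or if $q=2$ and $k\geqslant 2n+1$, then $\cL_\chi$ is very ample.
\end{enumerate}
\end{theorem*}

\noindent Example \ref{exSharp} shows that none of these three bounds can be lowered by $1$ in general. The theorem gives Fujita's conjecture for all automorphic line bundles of positive weight, in particular for the tautological bundle.

\begin{corollary*}[Corollary \ref{corFujita}]
Assume that $\Gamma$ is type-preserving, and let $\cL$ be an automorphic line bundle of positive weight. Then $\omega_X\otimes\cL^m$ is globally generated for all $m\geqslant 1$. It is very ample for all $m\geqslant 1$ if $q\geqslant 3$, and for all $m\geqslant d+2$ if $q=2$.
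\end{corollary*}

\noindent Groups that permute the types, such as Mumford's, need a different argument. For them we obtain pluricanonical bounds, again independent of the dimension.

\begin{theorem*}[Theorem \ref{thmGeneral}]
For arbitrary $\Gamma$, the bundle $\omega_X^m$ is globally generated for $m\geqslant 3$ and very ample for $m\geqslant 6$. If $q\geqslant 5$, it is globally generated for $m\geqslant 2$ and very ample for $m\geqslant 3$.
\end{theorem*}

\noindent In \S\ref{subsecProducts} we extend Theorem \ref{thmMain} to quotients of products of Drinfeld spaces, including quotients by irreducible lattices.

\medskip

\noindent The proofs use no vanishing theorem. A chamber $\sigma$ of the Bruhat--Tits building comes with coordinates $x_0,\ldots,x_d$ satisfying $x_0\cdots x_d=\pi$. We average over $\Gamma$ forms that can be written symbolically as
\begin{equation*}
\prod_{i=0}^{d}\frac{x_i^{b_i}}{(1-x_i^{q-1})^{r}}\cdot
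\left(\frac{\mathrm{d}x_1}{x_1}\wedge\cdots\wedge\frac{\mathrm{d}x_d}{x_d}\right)^{k/n},
\end{equation*}
where the rational numbers $b_i$ are chosen so that the fractional powers cancel. Proposition \ref{propChamber} shows that, for suitable $r$ and $b_i$, such a form has valuation $b_i$ at the $i$-th vertex of $\sigma$ and positive valuation at all other vertices. This positive valuation may be as small as $1/n$. However, the valuations at two vertices of the same type differ by an integer, and this is enough to make the identity term dominate.

\begin{remark*}
We do not prove Fujita's conjecture for every ample line bundle on $X$. Line bundles that are not of the form $\cL_\chi$ are outside the scope of the method, as are ball quotients that have no non-Archimedean uniformization.
\end{remark*}

\section{Chambers and valuation}\label{secChambers}

\subsection{The Bruhat--Tits building}

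For an $\cO$-lattice $L\subset V$ and a nonzero $\ell\in V$, put
\begin{equation*}
\nu_L(\ell)\coloneqq\max\{j\in\ZZ:\ell\in\pi^jL\}.
\end{equation*}
Fix a lattice $M$, and define $\vol(L)\coloneqq\length(L/L')-\length(M/L')$, where $L'$ is any lattice contained in $L\cap M$. Then $\vol(gL)=\vol(L)-\ord\det g$ for $g\in\GL(V)$. If $\ell_0,\ldots,\ell_d$ is a basis of a lattice of volume $0$, then
\begin{equation}\label{eqHadamard}
\vol(L)-\sum_{i=0}^d\nu_L(\ell_i)=\length\Big(L\Big/\bigoplus_{i=0}^d\cO\,\pi^{-\nu_L(\ell_i)}\ell_i\Big)\geqslant 0.
\end{equation}

The \textit{vertices} of the Bruhat--Tits building of $\PGL(V)$ are the homothety classes $[L]$ of lattices. The \textit{type} of $[L]$ is the class of $-\vol(L)$ in $\ZZ/n\ZZ$. Thus $\Gamma$ is type-preserving exactly when it preserves the type of every vertex. A nonempty set of vertices is a \textit{simplex} if the lattices in these classes are totally ordered by inclusion. The vertices of a simplex have distinct types, and every simplex lies in a \textit{chamber}, that is, a simplex with $n$ vertices. The stabilizer of a simplex in $\PGL(V)$ is compact. Since $\Gamma$ is discrete and torsion-free, it follows that
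\begin{equation}\label{eqFree}
\gamma\tau\neq\tau\quad\text{for every simplex $\tau$ and every $\gamma\in\Gamma\setminus\{1\}$.}
\end{equation}

Let $\sigma$ be a chamber. Its lattices form a chain $(L_i)_{i\in\ZZ}$, which we number so that $\vol(L_i)=-i$. Then $L_i\supset L_{i+1}$ and $L_{i+n}=\pi L_i$, and $v_i\coloneqq[L_i]$ is the vertex of $\sigma$ of type $i$.

\begin{definition}
A \textit{frame} of $\sigma$ is a sequence $(e_i)_{i\in\ZZ}$ with $e_i\in L_i\setminus L_{i+1}$ and $e_{i+n}=\pi e_i$. Given a frame, we put
\begin{equation*}
x_i\coloneqq\frac{e_i}{e_{i-1}}\quad(i\in\ZZ/n\ZZ),\qquad
\delta([L])\coloneqq\vol(L)-\sum_{i=0}^d\nu_L(e_i).
\end{equation*}
\end{definition}

\noindent The vectors $e_j,\ldots,e_{j+d}$ form a basis of $L_j$, and
\begin{equation}\label{eqFrame}
\nu_{L_j}(e_i)=\Big\lfloor\frac{i-j}{n}\Big\rfloor .
\end{equation}
The $x_i$ are invertible holomorphic functions on $\Omega$ with $x_0\cdots x_d=\pi$. By \eqref{eqHadamard}, $\delta$ takes non-negative integer values. It vanishes exactly on the apartment of the basis $e_0,\ldots,e_d$, which contains $\sigma$. Any two simplices lie in a common apartment \cite[\S6.9]{AbramenkoBrown}. Hence, for every vertex $v$, there is a frame of $\sigma$ for which $\delta(v)=0$.

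We next describe the map from $\Omega$ to the building, in the language of norms \cite{GoldmanIwahori}. For $z\in\widetilde{\Omega}$ and $t\in\mathbb{R}$, the set
\begin{equation*}
L^t(z)\coloneqq\{\ell\in V:\ord\ell(z)\geqslant t\}
\end{equation*}
is a lattice, and $L^{t+1}(z)=\pi L^t(z)$. For a vertex $v$, let $\beta_v(z)$ be the Lebesgue measure of $\{t\in[-1,0]:[L^t(z)]=v\}$. These \textit{barycentric coordinates} sum to $1$, depend only on the image of $z$ in $\Omega$, and satisfy $\beta_{gv}(g\cdot z)=\beta_v(z)$. The set
\begin{equation*}
\tau(z)\coloneqq\{v:\beta_v(z)>0\}=\{[L^t(z)]:t\in\mathbb{R}\}
\end{equation*}
is a simplex. Since $\nu_{L^t(z)}(\ell)=\lfloor\ord\ell(z)-t\rfloor$, we have
\begin{equation}\label{eqIntegral}
\ord\ell(z)=\int_{-1}^0\nu_{L^t(z)}(\ell)\,\mathrm{d}t .
\end{equation}

\begin{lemma}\label{lemDisc}
Let $z\in\Omega$, let $\sigma$ be a chamber containing $\tau(z)$, and choose a frame of $\sigma$. The open polydisc
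\begin{equation*}
D(z)\coloneqq\{w\in\mathbb{P}^d(C):|x_i(w)/x_i(z)-1|<1\text{ for }1\leqslant i\leqslant d\}
\end{equation*}
is contained in $\Omega$, and all its points have the same barycentric coordinates as $z$.
\end{lemma}

\begin{proof}
Each $L^t(z)$ is one of the $L_j$, so it is the direct sum of its intersections with the lines $Ke_0,\ldots,Ke_d$. Therefore $|\ell(z)|=\max_i|a_ie_i(z)|$ for $\ell=\sum_{i=0}^d a_ie_i\in V$. Represent $w\in D(z)$ by a linear map with $e_0(w)=e_0(z)$. Then $|e_i(w)-e_i(z)|<|e_i(z)|$ for all $i$, so $|\ell(w)-\ell(z)|<|\ell(z)|$ for all $\ell\neq 0$. Hence $w$ is injective and $L^t(w)=L^t(z)$ for all $t$.
\end{proof}

\subsection{Valuation of forms}

From now on, $k$ denotes the weight and $\kappa\coloneqq k/n$. For $z\in\widetilde{\Omega}$, put
\begin{equation*}
\vol(z)\coloneqq\int_{-1}^0\vol(L^t(z))\,\mathrm{d}t .
\end{equation*}
The function $t\mapsto\vol(L^t(z))+nt$ has period $1$, so multiplying $z$ by $a\in C^\times$ adds $n\ord a$ to $\vol(z)$. Consequently, if $F$ is a form of weight $k$, its \textit{valuation}
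\begin{equation*}
\ord_z(F)\coloneqq\ord F(z)+\kappa\vol(z)
\end{equation*}
depends only on the image of $z$ in $\Omega$. We have $\vol(g\cdot z)=\vol(z)-\ord\det g$. Together with \eqref{eqMultiplier}, this gives
\begin{equation}\label{eqEquivariance}
\ord_z(\gamma F)=\ord_{\gamma^{-1}z}(F)\qquad(\gamma\in\Gamma).
\end{equation}

\begin{definition}
A \textit{monomial} of weight $k$ is a form $F=c\prod_a\ell_a^{-m_a}$, where $c\in C^\times$, the $\ell_a$ are finitely many nonzero elements of $V$, and the $m_a$ are integers with sum $k$. Its \textit{potential} is the function on vertices given by
\begin{equation*}
\varphi_F([L])\coloneqq\ord c+\kappa\vol(L)-\sum_am_a\,\nu_L(\ell_a).
\end{equation*}
\end{definition}

\noindent The right-hand side does not change when $L$ is replaced by $\pi L$.

\begin{lemma}\label{lemPotential}
Let $F$ be a monomial.
\begin{enumerate}
\item[\textnormal{(i)}] For $z\in\Omega$ and $\gamma\in\Gamma$, we have $\ord_{\gamma z}(F)=\sum_v\beta_v(z)\,\varphi_F(\gamma v)$.
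\item[\textnormal{(ii)}] If $v$ and $v'$ have the same type, then $\varphi_F(v)-\varphi_F(v')\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqIntegral}, we have $\ord_z(F)=\int_{-1}^0\varphi_F([L^t(z)])\,\mathrm{d}t$. This is (i) for $\gamma=1$, and the general case follows from $\beta_{\gamma v}(\gamma z)=\beta_v(z)$. For (ii), represent $v$ and $v'$ by lattices of the same volume.
\end{proof}

\begin{remark}
The monomial $(e_0\cdots e_d)^{-1}$ corresponds to the logarithmic form $\bigwedge_{i=1}^d\mathrm{d}x_i/x_i$, and its potential is $\delta$. For $d=1$, the number $\delta(v)$ is the distance from $v$ to a geodesic of the tree. In that case Lemma \ref{lemPotential}(i) is the valuation formula of \cite[Proposition 2.1]{Kurihara1994} and \cite[\S2.2]{BGP}.
\end{remark}

\subsection{Monomials attached to a chamber}

A \textit{profile} of weight $k$ is a vector $b=(b_i)_{i\in\ZZ/n\ZZ}$ of rational numbers such that
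\begin{equation*}
c_i\coloneqq\kappa+b_{i+1}-b_i\in\ZZ\quad\text{for all }i.
\end{equation*}
Adding an integer vector, or a constant rational vector, to a profile gives a profile. For each index $j$ there is a unique profile with entries in $[0,1)$ and $b_j=0$: its entry $b_i$ is the fractional part of $(j-i)\kappa$.

Fix a chamber $\sigma$, a frame $(e_i)$ of $\sigma$, and an integer $r\geqslant 1$. To a profile $b$ we attach
\begin{equation}\label{eqFb}
F_b\coloneqq\pi^{b_0}\prod_{i=0}^de_i^{-c_i}\prod_{i\in\ZZ/n\ZZ}\big(1-x_i^{q-1}\big)^{-r},
\end{equation}
where $\pi^{b_0}$ stands for any element of $C$ of valuation $b_0$. Let $\Theta\subset\cO^\times$ be the group of $(q-1)$-th roots of unity. Since $\sum_ic_i=k$ and
\begin{equation*}
1-x_i^{q-1}=\prod_{\theta\in\Theta}\frac{e_{i-1}-\theta e_i}{e_{i-1}},
\end{equation*}
the function $F_b$ is a monomial of weight $k$. Write $\one_i$ for the $i$-th standard basis vector and $\one\coloneqq\sum_i\one_i$. Up to constant factors,
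\begin{equation}\label{eqShift}
F_{b+\one_i}=x_iF_b,\qquad F_{b+a\one}=F_b\quad(a\in\mathbb{Q}).
\end{equation}

The following estimate is the basis of all our results.

\begin{proposition}\label{propChamber}
Assume that $r<\kappa$, and that $0\leqslant b_i\leqslant B<r(q-1)$ for all $i$. Let $\varphi$ be the potential of $F_b$.
\begin{enumerate}
\item[\textnormal{(i)}] We have $\varphi(v_i)=b_i$ for all $i$.
\item[\textnormal{(ii)}] If $v\notin\sigma$, then $\varphi(v)\geqslant\min\{\kappa-r,\ r(q-1)-B\}>0$.
\item[\textnormal{(iii)}] If $v\notin\sigma$ and $\delta(v)=0$, then $\varphi(v)\geqslant r(q-1)-B$.
\item[\textnormal{(iv)}] For every $N$, only finitely many vertices satisfy $\varphi(v)\leqslant N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=[L]$, and put $f_i\coloneqq\nu_L(e_i)$ and $g_i\coloneqq f_i-f_{i-1}$. As $f_{i+n}=f_i+1$, the integer $g_i$ depends only on $i$ modulo $n$, and $\sum_{i\in\ZZ/n\ZZ}g_i=1$. Write $g_i^{\pm}\coloneqq\max\{\pm g_i,0\}$, and set
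\begin{equation*}
a_{i,\theta}\coloneqq\nu_L(e_{i-1}-\theta e_i)-f_{i-1},\qquad
h_i\coloneqq\max\Big\{0,\ \max_{\theta\in\Theta}a_{i,\theta}\Big\}.
\end{equation*}
If $g_i>0$, then $a_{i,\theta}=0$ for all $\theta$. If $g_i<0$, then $a_{i,\theta}=g_i$ for all $\theta$. If $g_i=0$, then all $a_{i,\theta}$ are non-negative, and at most one is positive, because two distinct vectors $e_{i-1}-\theta e_i$ differ by a unit multiple of $e_i$. In all three cases,
\begin{equation}\label{eqRim}
\sum_{\theta\in\Theta}a_{i,\theta}=h_i-(q-1)g_i^-.
\end{equation}

\noindent For $1\leqslant i\leqslant n$, choose $\ell_{i-1}$ among $e_{i-1}$ and the $e_{i-1}-\theta e_i$ so that $\nu_L(\ell_{i-1})=f_{i-1}+h_i$. Since $\ell_{i-1}\in L_{i-1}\setminus L_i$, the vectors $\ell_0,\ldots,\ell_d$ form a basis of $L_0$. Hence \eqref{eqHadamard} gives
\begin{equation}\label{eqDefect}
\sum_{i\in\ZZ/n\ZZ}h_i\leqslant\delta(v).
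\end{equation}
Summation by parts, with $g_0=1+f_0-f_d$, gives
\begin{equation}\label{eqParts}
b_0+\sum_{i=0}^d(\kappa-c_i)f_i=b_0+\sum_{i=0}^d(b_i-b_{i+1})f_i=\sum_{i\in\ZZ/n\ZZ}b_ig_i.
\end{equation}
By definition, $\varphi(v)=b_0+\kappa\vol(L)-\sum_{i=0}^dc_if_i-r\sum_{i,\theta}a_{i,\theta}$. We substitute $\vol(L)=\delta(v)+\sum_{i=0}^df_i$ and use \eqref{eqRim} and \eqref{eqParts} to get
\begin{equation}\label{eqExact}
\varphi(v)=\kappa\,\delta(v)-r\sum_ih_i+\sum_i\Big(b_i\,g_i^++\big(r(q-1)-b_i\big)g_i^-\Big).
\end{equation}
With \eqref{eqDefect}, this yields
\begin{equation}\label{eqLower}
\varphi(v)\geqslant(\kappa-r)\,\delta(v)+\big(r(q-1)-B\big)\sum_ig_i^-.
\end{equation}

\noindent If $v=v_j$, then $\delta(v)=0$, so all $h_i$ vanish. By \eqref{eqFrame}, $g_j=1$ and the other $g_i$ are zero. Thus \eqref{eqExact} gives (i).

\noindent Conversely, suppose that $\delta(v)=0$ and that all $g_i$ are non-negative. Then one $g_j$ equals $1$ and the others vanish. After scaling $L$, we have $f_i=\lfloor(i-j)/n\rfloor$, and $L=\bigoplus_{i=0}^d\cO\pi^{-f_i}e_i=L_j$ by \eqref{eqHadamard}. Hence a vertex outside $\sigma$ has $\delta(v)\geqslant 1$ or $\sum_ig_i^-\geqslant 1$, and (ii) and (iii) follow from \eqref{eqLower}.

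\noindent Finally, a bound on $\varphi(v)$ bounds $\delta(v)$ and $\sum_ig_i^-$, and therefore all the $g_i$. Scale $L$ so that $f_0=0$. Then $L$ contains one of finitely many lattices $\bigoplus_{i=0}^d\cO\pi^{-f_i}e_i$ with bounded index. This leaves finitely many possibilities for $L$ and proves (iv).
\end{proof}

\section{Poincar\'e series}\label{secPS}

Fix a multiplier $\chi$ of weight $k$. We call a monomial $F$ of weight $k$ \textit{proper} if, for every $N$, only finitely many vertices satisfy $\varphi_F(v)\leqslant N$. The monomials of Proposition \ref{propChamber} are proper. The \textit{Poincar\'e series} of $F$ is
\begin{equation*}
P_F\coloneqq\sum_{\gamma\in\Gamma}\gamma F .
\end{equation*}

\subsection{Convergence}

The next statement is the analogue, for monomials, of the convergence criterion in \cite[\S3.1]{BGP}, and it is proved in the same way.

\begin{proposition}\label{propConvergence}
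If $F$ is proper, then $P_F$ converges to a $\Gamma$-invariant form of weight $k$, and
\begin{equation}\label{eqMin}
\ord_z(P_F)\geqslant\min_{\gamma\in\Gamma}\ord_{\gamma z}(F)\qquad(z\in\Omega).
\end{equation}
\end{proposition}

\begin{proof}
For $N\geqslant 1$, let $U_N$ be the set of $z\in\Omega$ such that $\ord\ell(z)-\ord\ell'(z)\leqslant N$ for all $\ell,\ell'\in M\setminus\pi M$. The $U_N$ form an admissible affinoid covering of $\Omega$ \cite[\S1]{SchneiderStuhler}. Fix $\ell_0\in M\setminus\pi M$, and represent each $z\in U_N$ so that $\ell_0(z)=1$. Then $\pi^NM\subset L^t(z)\subset\pi^{-N-1}M$ for $t\in[-1,0]$. So $\vol(z)$ is bounded on $U_N$, and all the simplices $\tau(z)$ lie in a finite set $\Sigma$ of vertices. By \eqref{eqEquivariance} and Lemma \ref{lemPotential}(i),
\begin{equation*}
\ord_z(\gamma F)\geqslant\min_{v\in\Sigma}\varphi_F(\gamma^{-1}v)\qquad(z\in U_N).
\end{equation*}
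Since $F$ is proper and $\Gamma$ acts freely on vertices, the right-hand side tends to $\infty$ with $\gamma$. Thus $\sum_\gamma\ell_0^k\cdot\gamma F$ converges uniformly on $U_N$, in any order. The sum is therefore holomorphic and $P_F$ is $\Gamma$-invariant. The ultrametric inequality gives \eqref{eqMin}.
\end{proof}

\subsection{Dominant monomials}

\begin{definition}
A proper monomial $F$ is \textit{dominant at} $z\in\Omega$ if
\begin{equation*}
\ord_{\gamma z}(F)>\ord_z(F)\quad\text{for all }\gamma\in\Gamma\setminus\{1\}.
\end{equation*}
\end{definition}

\noindent Suppose that this holds. By Lemma \ref{lemPotential}(i), the numbers $\ord_{\gamma z}(F)$ depend only on the barycentric coordinates of $z$, and they tend to $\infty$ with $\gamma$. So there is $\rho<1$ such that
\begin{equation}\label{eqDominant}
\left|\frac{P_F(w)}{F(w)}-1\right|\leqslant\rho
\end{equation}
for all $w$ with the same barycentric coordinates as $z$. In particular, $\ord_z(P_F)=\ord_z(F)$, and $P_F$ does not vanish at $z$.

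Fix a frame of a chamber $\sigma$. Modulo constants, the functions $x_0,\ldots,x_d$ generate a free abelian group with basis $x_1,\ldots,x_d$. We say that proper monomials $F_0,\ldots,F_d$ of weight $k$ form a \textit{coordinate system} if the ratios $F_j/F_0$ generate this same group modulo constants.

\begin{proposition}\label{propLocal}
Let $z\in\Omega$ with $\tau(z)\subset\sigma$, and let $F_0,\ldots,F_d$ be a coordinate system whose members are dominant at $z$. Let $\Phi\coloneqq(P_{F_1}/P_{F_0},\ldots,P_{F_d}/P_{F_0})$.
\begin{enumerate}
\item[\textnormal{(i)}] The differential of $\Phi$ at $z$ is invertible.
\item[\textnormal{(ii)}] If the $F_j$ are also dominant at $w\in\Omega$, and $\Phi(w)=\Phi(z)$, then $w=z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y_j\coloneqq F_j/F_0$ and $u_j\coloneqq y_j/y_j(z)-1$ for $1\leqslant j\leqslant d$. Up to constants, the $y_j$ are obtained from $x_1,\ldots,x_d$ by a monomial substitution in $\GL_d(\ZZ)$. Hence the polydisc $D(z)$ of Lemma \ref{lemDisc} is defined by the inequalities $|u_j|<1$, and $u=(u_1,\ldots,u_d)$ identifies it with the open unit polydisc. By Lemma \ref{lemDisc} and \eqref{eqDominant}, on $D(z)$ we have
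\begin{equation*}
\frac{P_{F_j}}{P_{F_0}}=y_j(z)\big(1+u_j+\eta_j(u)\big),
\end{equation*}
where the $\eta_j$ are holomorphic and bounded by some $\rho<1$. Their Taylor coefficients are then bounded by $\rho$ as well. So the Jacobian matrix of $u\mapsto u+\eta(u)$ at $0$ is congruent to the identity modulo the maximal ideal, which proves (i). Moreover $|\eta(u)-\eta(u')|\leqslant\rho\,|u-u'|$ in the maximum norm, so $\Phi$ is injective on $D(z)$.

\noindent In the situation of (ii), apply \eqref{eqDominant} at $z$ and at $w$. The equality $\Phi(w)=\Phi(z)$ gives $|y_j(w)/y_j(z)-1|<1$ for all $j$. Thus $w\in D(z)$, and $w=z$.
\end{proof}

\section{The map defined by Poincar\'e series}\label{secEmbedding}

Suppose that $\cL_\chi$ is globally generated, and let $\psi$ be the morphism from $X$ to projective space defined by all its sections. As $X$ is proper, $\psi$ is a closed immersion as soon as it is injective on points and on tangent spaces. If $z,w\in\widetilde{\Omega}$ have the same image under $\psi$, there is $a\in C^\times$ such that $P(w)=aP(z)$ for every invariant form $P$. Hence there is a real number $\Delta$ such that
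\begin{equation}\label{eqDelta}
\ord_w(P)=\ord_z(P)+\Delta\quad\text{for every $\Gamma$-invariant form $P$ of weight $k$.}
\end{equation}
In both cases below, we deduce from \eqref{eqDelta} that $\tau(z)$ and $\tau(w)$ lie in the same $\Gamma$-orbit, and then conclude with Proposition \ref{propLocal}.

\subsection{The type-preserving case}\label{subsecType}

\begin{theorem}\label{thmMain}
Assume that $\Gamma$ is type-preserving, and let $\chi$ be a multiplier of weight $k$.
\begin{enumerate}
\item[\textnormal{(i)}] If $k\geqslant n+1$, then $\cL_\chi$ is globally generated.
\item[\textnormal{(ii)}] If $q\geqslant 3$ and $k\geqslant n+1$, or if $q=2$ and $k\geqslant 2n+1$, then $\cL_\chi$ is very ample.
\end{enumerate}
\end{theorem}

\noindent We first determine where the monomials $F_b$ are dominant. In this subsection we index barycentric coordinates by types: $\beta_i(z)$ is the coordinate of the vertex of type $i$ in $\tau(z)$, and is $0$ if there is no such vertex. The vector $\beta(z)\coloneqq(\beta_i(z))_i$ is constant on $\Gamma$-orbits. We write $\langle\cdot,\cdot\rangle$ for the standard scalar product.

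\begin{lemma}\label{lemType}
Assume that $\Gamma$ is type-preserving. Let $\sigma$, $r$ and $b$ satisfy the hypotheses of Proposition \ref{propChamber}, and let $\varphi$ be the potential of $F_b$.
\begin{enumerate}
\item[\textnormal{(i)}] If $b_i\leqslant 1$, then $\varphi(v)\geqslant b_i$ for every vertex $v$ of type $i$. If $b_i=0$, equality holds only for $v=v_i$.
\item[\textnormal{(ii)}] If all $b_i\leqslant 1$, then $\ord_w(P_{F_b})\geqslant\langle b,\beta(w)\rangle$ for every $w\in\Omega$.
\item[\textnormal{(iii)}] Let $\tau(z)\subset\sigma$. Suppose that $b_i\leqslant 1$ for all $i$ with $\beta_i(z)>0$, and that $b_i=0$ for at least one such $i$. Then $F_b$ is dominant at $z$, and $\ord_z(P_{F_b})=\langle b,\beta(z)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(v_i)=b_i$. Any other vertex $v$ of type $i$ lies outside $\sigma$. So $\varphi(v)>0$ by Proposition \ref{propChamber}(ii), while $\varphi(v)\in b_i+\ZZ$ by Lemma \ref{lemPotential}(ii). This proves (i). Part (ii) follows from (i), Lemma \ref{lemPotential}(i) and \eqref{eqMin}.

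\noindent For (iii), let $\gamma\neq 1$. The vertex $\gamma v_i$ has type $i$, and differs from $v_i$ by \eqref{eqFree}. Therefore, by (i),
\begin{equation*}
\ord_{\gamma z}(F_b)=\sum_i\beta_i(z)\,\varphi(\gamma v_i)>\sum_i\beta_i(z)\,b_i=\ord_z(F_b).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $z\in\Omega$ and $\beta\coloneqq\beta(z)$. Choose a chamber $\sigma\supset\tau(z)$, a frame of $\sigma$, and a type $i_0$ with $\beta_{i_0}>0$. Let $b$ be the profile with entries in $[0,1)$ and $b_{i_0}=0$.

\noindent For (i), take $r=1$. Then $r<\kappa$ and $b_i<1\leqslant r(q-1)$. By Lemma \ref{lemType}(iii), $F_b$ is dominant at $z$, so $P_{F_b}$ does not vanish at $z$.

\noindent For (ii), take $r=1$ if $q\geqslant 3$, and $r=2$ if $q=2$. In both cases
\begin{equation*}
r<\kappa\quad\text{and}\quad r(q-1)\geqslant 2,
\end{equation*}
so Proposition \ref{propChamber} applies to every profile with entries in $[0,2)$. List the types as $i_0,i_1,\ldots,i_d$ so that $0=b_{i_0}\leqslant b_{i_1}\leqslant\cdots\leqslant b_{i_d}$, and put
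\begin{equation*}
b^{(j)}\coloneqq b+\one_{i_0}+\cdots+\one_{i_{j-1}}-b_{i_j}\one\qquad(0\leqslant j\leqslant d).
\end{equation*}
Then $b^{(0)}=b$. Each $b^{(j)}$ is a profile with entries in $[0,1]$, whose entry of index $i_j$ is zero.

\medskip

\textit{Step 1: tangent vectors.} For $0\leqslant j\leqslant d$, define
\begin{equation*}
F_j\coloneqq\begin{cases}
F_{b^{(j)}}&\text{if }\beta_{i_j}>0,\\
F_{b+\one_{i_j}}&\text{if }\beta_{i_j}=0.
\end{cases}
\end{equation*}
By Lemma \ref{lemType}(iii), these monomials are dominant at every point $w$ with $\tau(w)=\tau(z)$. By \eqref{eqShift}, up to a constant, $F_j/F_0$ equals $x_{i_0}\cdots x_{i_{j-1}}$ in the first case and $x_{i_j}$ in the second.

\noindent Work modulo constants, and let $H$ be the group generated by these ratios. We claim that $H$ contains $p_j\coloneqq x_{i_0}\cdots x_{i_{j-1}}$ for $0\leqslant j\leqslant n$. The product $p_n$ is constant. For $j<n$, the ratio $F_j/F_0$ is either $p_j$ or $p_{j+1}/p_j$, so the claim follows by descending induction. Thus $H$ contains every $x_i$, and $F_0,\ldots,F_d$ is a coordinate system. By Proposition \ref{propLocal}(i), $\psi$ is injective on the tangent space at $z$.

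\medskip

Now let $w\in\Omega$ have the same image as $z$ under $\psi$. Let $\Delta$ be as in \eqref{eqDelta}, and put $\beta'\coloneqq\beta(w)$. We must show that $w\in\Gamma z$.

\medskip

\textit{Step 2: $\beta'=\beta$ and $\Delta=0$.} Put $E_j\coloneqq\langle b^{(j)},\beta'-\beta\rangle$ for $0\leqslant j\leqslant d$, and $E_{n}\coloneqq E_0$. Since $\langle\one,\beta'-\beta\rangle=0$, we have
\begin{equation}\label{eqIncrements}
E_{j+1}-E_j=\beta'_{i_j}-\beta_{i_j}\qquad(0\leqslant j\leqslant d).
\end{equation}
Suppose that $\beta_{i_j}>0$, and let $P$ be the Poincar\'e series of $F_{b^{(j)}}$. By Lemma \ref{lemType}, $\ord_z(P)=\langle b^{(j)},\beta\rangle$ and $\ord_w(P)\geqslant\langle b^{(j)},\beta'\rangle$. So $\Delta\geqslant E_j$. If instead $\beta'_{i_j}>0$, we use the same profile on a chamber containing $\tau(w)$ and find $\Delta\leqslant E_j$.

\noindent The maximum of the $E_j$ is attained at an index with $\beta_{i_j}>0$. This is clear if all $E_j$ are equal. Otherwise there is $j$ with $E_j$ maximal and $E_{j+1}<E_j$, and \eqref{eqIncrements} gives $\beta_{i_j}>\beta'_{i_j}\geqslant 0$. In the same way, the minimum is attained at an index with $\beta'_{i_j}>0$. Therefore
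\begin{equation}\label{eqMaxMin}
\max_jE_j\leqslant\Delta\leqslant\min_jE_j .
\end{equation}
So all $E_j$ are equal. Then $\beta'=\beta$ by \eqref{eqIncrements}, and $\Delta=E_0=0$.

\medskip

\textit{Step 3: $\tau(w)$ is a translate of $\tau(z)$.} Let $T$ be the set of types $i$ with $\beta_i>0$. For $i\in T$, let $v_i'$ be the vertex of type $i$ in $\tau(w)$. Form $F_b$ with respect to an arbitrary frame of $\sigma$, and let $\varphi$ be its potential. By Step 2, $\ord_w(P_{F_b})=\ord_z(P_{F_b})=\langle b,\beta\rangle$. By \eqref{eqMin}, some $\gamma\in\Gamma$ satisfies $\sum_{i\in T}\beta_i\,\varphi(\gamma v_i')\leqslant\langle b,\beta\rangle$. Lemma \ref{lemType}(i) then forces
\begin{equation}\label{eqTies}
\varphi(\gamma v'_i)=b_i\quad\text{for all }i\in T,
\end{equation}
and in particular $\gamma v'_{i_0}=v_{i_0}$. By \eqref{eqFree}, this last equation determines $\gamma$. So the same $\gamma$ satisfies \eqref{eqTies} for every frame of $\sigma$.

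\noindent Given $i\in T$, choose a frame for which $\delta(\gamma v_i')=0$. If $\gamma v_i'$ were not in $\sigma$, Proposition \ref{propChamber}(iii) would give $\varphi(\gamma v'_i)\geqslant 2-\max_jb_j>1$, contradicting \eqref{eqTies}. Hence $\gamma v_i'\in\sigma$, and comparing types we get $\gamma v'_i=v_i$. Thus $\tau(\gamma w)=\tau(z)$.

\medskip

The coordinate system of Step 1 is now dominant at both $z$ and $\gamma w$. These points have the same image under $\psi$, so $\gamma w=z$ by Proposition \ref{propLocal}(ii).
\end{proof}

\begin{corollary}\label{corFujita}
Assume that $\Gamma$ is type-preserving, and let $\cL$ be an automorphic line bundle of positive weight. Then $\cL$ is ample, and $\omega_X\otimes\cL^m$ is globally generated for all $m\geqslant 1$. The bundle $\omega_X\otimes\cL^m$ is very ample for all $m\geqslant 1$ if $q\geqslant 3$, and for all $m\geqslant d+2$ if $q=2$. In particular, both parts of Fujita's conjecture hold for $(X,\cL)$.
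\end{corollary}

\begin{proof}
The bundle $\cL^{2n+1}$ is very ample by Theorem \ref{thmMain}. The bundle $\omega_X\otimes\cL^m$ is automorphic of weight at least $n+m$, and $n+(d+2)=2n+1$.
\end{proof}

\begin{example}\label{exSharp}
Each of the three bounds in Theorem \ref{thmMain} is attained.
\begin{enumerate}
\item Mumford's group \cite{Mumford} has $d=2$ and $K=\mathbb{Q}_2$. It acts transitively on the vertices, and its quotient has holomorphic Euler characteristic $1$. Its type-preserving subgroup of index $3$ gives a surface $X$ with Euler characteristic $3$. The first Betti number of $X$ vanishes \cite[\S5]{SchneiderStuhler}, so $\dim H^0(X,\omega_X)=2$. Two ample curves on a surface always meet. Hence $\omega_X$, which has weight $n$, is not globally generated.
\item For $q$ odd, the quaternionic example at the end of \cite[\S5.2]{BGP} is a hyperelliptic curve of genus $q$, uniformized by a type-preserving group. Its canonical bundle has weight $n=2$ and is not very ample.
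\item Let $q=2$ and $d=1$. Let $\{v_0,v_1\}$ be an edge of the tree, let $w_1,w_2$ be the other neighbors of $v_0$, and let $w_1',w_2'$ be the other neighbors of $v_1$. Choose $\gamma_j\in\SL_2(K)$ with $\gamma_jw_j=v_1$ and $\gamma_jv_0=w'_j$. By the ping-pong lemma, $\gamma_1$ and $\gamma_2$ generate a discrete free group, whose quotient graph has two vertices and three edges. So $X$ has genus $2$, and $\omega_X^2$, which has weight $2n$, is not very ample.
\end{enumerate}
\end{example}

\subsection{The general case}

If $\Gamma$ permutes the types, two vertices of a chamber may lie in the same orbit, and Lemma \ref{lemType} is no longer available. We replace it by ordering the vertices of $\tau(z)$ according to the size of their barycentric coordinates.

\begin{theorem}\label{thmGeneral}
Let $\Gamma\subset\PGL(V)$ be any discrete, torsion-free and cocompact subgroup.
\begin{enumerate}
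\item[\textnormal{(i)}] The bundle $\omega_X^m$ is globally generated for $m\geqslant 2$ if $q\geqslant 3$, and for $m\geqslant 3$ if $q=2$.
\item[\textnormal{(ii)}] It is very ample for $m\geqslant 3$ if $q\geqslant 5$, for $m\geqslant 4$ if $q\in\{3,4\}$, and for $m\geqslant 6$ if $q=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\chi=\det^m$ and $\kappa=m$, so every integer vector is a profile. Let $z\in\Omega$ and $\tau\coloneqq\tau(z)$. Choose a chamber $\sigma\supset\tau$ and a frame of $\sigma$.

\noindent Observe first that a proper monomial whose potential vanishes on $\tau$ and is positive at all other vertices is dominant at every $w$ with $\tau(w)=\tau$. Indeed, by \eqref{eqFree}, every $\gamma\neq 1$ sends some vertex of $\tau$ outside $\tau$, and we can apply Lemma \ref{lemPotential}(i).

\noindent For (i), take $r=1$ if $q\geqslant 3$ and $r=2$ if $q=2$. Let $b$ be $0$ on $\tau$ and $1$ on $\sigma\setminus\tau$. By Proposition \ref{propChamber} with $B=1$ and the observation above, $F_b$ is dominant at $z$. So its Poincar\'e series does not vanish there.

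\noindent For (ii), take $r\coloneqq\lceil 4/(q-1)\rceil$. Then $r(q-1)\geqslant 4$, and the hypothesis says that $m\geqslant r+2$. For a nonempty subset $S\subset\tau$, let $G_S$ be the monomial $F_b$ whose profile is $0$ on $S$, $1$ on $\tau\setminus S$, and $2$ on $\sigma\setminus\tau$. By Proposition \ref{propChamber} with $B=2$, its potential is at least $2$ outside $\tau$. Write $\beta_S(w)\coloneqq\sum_{v\in S}\beta_v(w)$. Then, for every $w\in\Omega$,
\begin{equation}\label{eqGS}
\ord_w(G_S)\geqslant\big(1-\beta_S(w)\big)+\big(1-\beta_\tau(w)\big),
\end{equation}
with equality if $\tau(w)=\tau$.

\noindent Let $\mu_s(w)$ be the sum of the $s$ largest barycentric coordinates of $w$; it is constant on $\Gamma$-orbits. Suppose that $\tau(w)=\tau$, and let $s\coloneqq\#S$. We say that $S$ is \textit{maximal for} $w$ if $\beta_S(w)=\mu_s(w)$. For $\gamma\neq 1$ we have $\beta_\tau(\gamma w)<1$, so $\ord_{\gamma w}(G_S)>1-\mu_s(w)$ by \eqref{eqGS}. Hence $G_S$ is dominant at $w$ if $S$ is maximal for $w$, and
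\begin{equation}\label{eqMaximal}
\ord_w(P_{G_S})\geqslant 1-\mu_s(w),\ \text{ with equality if and only if $S$ is maximal for $w$.}
\end{equation}

\noindent Order the vertices of $\tau$ by decreasing value of $\beta_v(z)$. The initial segments $S_1\subset\cdots\subset S_{\#\tau}=\tau$ are maximal for $z$. Consider the $n$ monomials
\begin{equation}\label{eqSystem}
G_{S_s}\quad(1\leqslant s\leqslant\#\tau),\qquad G_\tau/x_i\quad(v_i\in\sigma\setminus\tau).
\end{equation}
By \eqref{eqShift}, their ratios give all but one of the $x_i$ up to constants, so they form a coordinate system. Those of the first kind are dominant at $z$. Those of the second kind have profiles that vanish exactly on $\tau$, so they are dominant at every point with simplex $\tau$. By Proposition \ref{propLocal}(i), $\psi$ is injective on the tangent space at $z$.

\noindent Let $w$ have the same image as $z$ under $\psi$, and let $\Delta$ be as in \eqref{eqDelta}. We have $\ord_z(P_{G_\tau})=0$ and $\ord_w(P_{G_\tau})\geqslant 0$, so $\Delta\geqslant 0$. Exchanging $z$ and $w$ gives $\Delta=0$. Thus $\ord_w(P_{G_\tau})=0$. By \eqref{eqMin} and \eqref{eqGS}, some translate of $\tau(w)$ is contained in $\tau$. Exchanging $z$ and $w$ again, we see that the two simplices have the same cardinality. So after translating $w$, we may assume that $\tau(w)=\tau$.

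\noindent Now \eqref{eqDelta} and \eqref{eqMaximal} give
\begin{equation*}
1-\mu_s(z)=\ord_z(P_{G_{S_s}})=\ord_w(P_{G_{S_s}})\geqslant 1-\mu_s(w).
\end{equation*}
By symmetry $\mu_s(z)=\mu_s(w)$, so equality holds, and $S_s$ is maximal for $w$. Therefore all the monomials \eqref{eqSystem} are dominant at $w$ as well, and $w=z$ by Proposition \ref{propLocal}(ii).
\end{proof}

\subsection{Products of Drinfeld spaces}\label{subsecProducts}

Consider finitely many local fields $K_\alpha$, each a closed subfield of $C$, with residue cardinalities $q_\alpha$. Let $V_\alpha$ be a $K_\alpha$-vector space of dimension $n_\alpha\geqslant 2$, and let $\Omega_\alpha$ be its Drinfeld space. Let $\Gamma\subset\prod_\alpha\PGL(V_\alpha)$ be a discrete, torsion-free and cocompact subgroup that preserves the types in each factor. The quotient $X\coloneqq\Gamma\backslash\prod_\alpha\Omega_\alpha$ is a smooth proper rigid space; such quotients occur in \cite{RapoportZink,Varshavsky}.

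\noindent A multiplier of weight $(k_\alpha)$ is a character $\chi$ of the preimage of $\Gamma$ in $\prod_\alpha\GL(V_\alpha)$ that sends a tuple of scalars $(c_\alpha)$ to $\prod_\alpha c_\alpha^{k_\alpha}$ and satisfies $|\chi(\gamma)|=\prod_\alpha|\det\gamma_\alpha|^{k_\alpha/n_\alpha}$. It defines a line bundle $\cL_\chi$ on $X$ as before.

\begin{theorem}\label{thmProducts}
If $k_\alpha\geqslant n_\alpha+1$ for all $\alpha$, then $\cL_\chi$ is globally generated. If moreover $k_\alpha\geqslant 2n_\alpha+1$ whenever $q_\alpha=2$, then $\cL_\chi$ is very ample.
\end{theorem}

\begin{proof}
Let $\epsilon_\alpha>0$ be the valuation in $C$ of a uniformizer of $K_\alpha$. We apply \S\ref{secChambers} to each factor with its own normalization, and we put $\ord_z(P)\coloneqq\ord P(z)+\sum_\alpha\epsilon_\alpha(k_\alpha/n_\alpha)\vol(z_\alpha)$. Then \eqref{eqEquivariance} holds, and a product of monomials $F=\prod_\alpha F^\alpha$ satisfies $\ord_z(F)=\sum_\alpha\epsilon_\alpha\ord_{z_\alpha}(F^\alpha)$. We only use factors $F^\alpha$ as in Proposition \ref{propChamber}, which are proper and have non-negative potentials. Since $\Gamma$ acts freely on tuples of vertices, the proof of Proposition \ref{propConvergence} applies to $F$.

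\noindent Suppose that each $F^\alpha$ satisfies the hypotheses on the profile in Lemma \ref{lemType}(iii) at $z_\alpha$. Choose $v^\alpha\in\tau(z_\alpha)$ where that profile vanishes. By Lemma \ref{lemType}(i), which does not involve the group, $\ord_{\gamma_\alpha z_\alpha}(F^\alpha)\geqslant\ord_{z_\alpha}(F^\alpha)$, and the inequality is strict if $\gamma_\alpha v^\alpha\neq v^\alpha$. Every $\gamma\neq 1$ moves some $v^\alpha$. Hence $F$ is dominant at $z$. Taking in each factor the monomial used for Theorem \ref{thmMain}(i), we obtain global generation.

\noindent For very ampleness, make in each factor the choices of the proof of Theorem \ref{thmMain}(ii). In Step 1, take $\prod_\alpha F_0^\alpha$ and the products obtained from it by replacing one factor $F_0^\alpha$ by some $F_j^\alpha$. They are dominant at all points with the same simplices as $z$. Their ratios are monomial coordinates on $\prod_\alpha D(z_\alpha)$, so the proof of Proposition \ref{propLocal} applies to them.

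\noindent In Step 2, the index $j$ can be chosen independently in each factor. Hence \eqref{eqMaxMin} becomes
\begin{equation*}
\sum_\alpha\epsilon_\alpha\max_jE_j^\alpha\leqslant\Delta\leqslant\sum_\alpha\epsilon_\alpha\min_jE_j^\alpha .
\end{equation*}
This gives $\beta(w_\alpha)=\beta(z_\alpha)$ for all $\alpha$, and $\Delta=0$. In Step 3, we obtain $\gamma\in\Gamma$ for which \eqref{eqTies} holds in every factor. It sends a given tuple of vertices to a given tuple, so it does not depend on the frames. Varying the frames shows that $\tau(\gamma_\alpha w_\alpha)=\tau(z_\alpha)$ for all $\alpha$, and we conclude as before that $\gamma w=z$.
\end{proof}

\end{document}
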